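\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,xspace,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Roman{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\inv}{^{-1}}
\newcommand{\VA}{{[\mathrm{A}]}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Sep}{\mathrm{S}}
\newcommand{\Ru}{\mathrm{R}_{\mathrm{us}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\lnorm}{\mathcal{LN}}
\newcommand{\lcent}{\mathcal{LC}}
\newcommand{\bQ}{\mathbf{Q}}
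\newcommand{\bC}{\mathbf{C}}

\begin{document}

\title{Topological rigidity of totally disconnected groups\\ and the scale function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caprace, Reid and Willis proved that the topology of a second-countable totally disconnected locally compact group is determined by the abstract group, provided that the group acts faithfully on its centraliser lattice. We show that it is enough for the kernel of this action to contain no non-trivial uniscalar normal subgroup. In particular, every second-countable topologically simple group with a non-trivial scale function has a unique Polish group topology, whatever its local structure. The proof rests on an automatic continuity theorem: an abstract homomorphism with dense image, from any locally compact group to a $\sigma$-compact totally disconnected locally compact group, is continuous modulo a uniscalar closed normal subgroup. Consequently each group of the latter kind has a canonical quotient whose topology is an invariant of the abstract group.
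\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with recovering the topology of a totally disconnected locally compact (\tdlc) group from its multiplication. Our starting point is the rigidity theorem of Caprace--Reid--Willis \cite[Theorem~V]{CRW1}, which does so for groups with a large supply of commuting locally normal subgroups. We extend that theorem to a class of groups that may have no such subgroups at all. The additional ingredient is the scale function.

All group topologies are assumed to be Hausdorff. Homomorphisms and automorphisms are abstract ones unless they are said to be continuous.

\subsection{Background}

Let $G$ be a \tdlc group. A subgroup of $G$ is \textbf{locally normal} if it has an open normaliser, and the \textbf{quasi-centre} $\QZ(G)$ consists of the elements with an open centraliser. One calls $G$ \textbf{$\VA$-semisimple} if $\QZ(G)$ and all abelian locally normal subgroups are trivial. The commensurability classes of compact locally normal subgroups form the \textbf{structure lattice} $\lnorm(G)$. In the $\VA$-semisimple case, the centralisers of locally normal subgroups give rise to a Boolean algebra, the \textbf{centraliser lattice} $\lcent(G)$ \cite[Theorem~I]{CRW1}.

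Theorem~V of \cite{CRW1} applies to second-countable $\VA$-semisimple groups $G$ that act faithfully on $\lcent(G)$. It states that the topology of $G$ is the coarsest Baire group topology and the unique $\sigma$-compact locally compact one, and that the locally compact group topologies on $G$ correspond to the fixed points of $G$ in $\lnorm(G)$. Let $\mathscr S$ be the class of non-discrete, compactly generated, topologically simple \tdlc groups. It is deduced in \cite{CRW2} that $G \in \mathscr S$ has a unique Polish group topology if $\lcent(G) \neq \{0,\infty\}$.

These results give nothing when $\lcent(G)$ is trivial, as it is for $\PSL_n(\bQ_p)$. The other rigidity theorems known to us concern special families. Following Kramer's work on semisimple Lie groups \cite{Kra}, McCallum \cite{McC1,McC2} obtained uniqueness of the $\sigma$-compact locally compact topology for semisimple groups over local fields and for closed Weyl-transitive automorphism groups of locally finite buildings. Braun--Hofmann--Kramer \cite{BHK} treated surjections with analytic kernel onto certain Lie groups and compact groups, including the finitely generated profinite groups. Further profinite cases appear in \cite{BN}.

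\subsection{Group topologies}

The \textbf{scale} of $x \in G$, due to Willis \cite{Wil94,Wil01}, is the positive integer
\[ s(x) = \min_V |V : V \cap x\inv Vx|, \]
where $V$ ranges over the open compact subgroups of $G$. We call a subgroup of $G$ \textbf{uniscalar} if all of its elements have scale $1$, the scale being computed in $G$.

Define the \textbf{centraliser kernel} $\K(G)$ to be the group of elements that centralise $\QZ(G)$ and normalise $\CC_G(H)$ for every locally normal subgroup $H$. If $G$ is $\VA$-semisimple, this is the kernel of the action of $G$ on $\lcent(G)$ (Lemma~\ref{lem:kernel}).

\begin{thmintro}[See \S\ref{sec:rigid}]\label{intro:rigid}
Let $G$ be a $\sigma$-compact \tdlc group. Suppose that no non-trivial uniscalar closed normal subgroup of $G$ is contained in $\K(G)$.
\begin{enumerate}[(i)]
\item A surjective homomorphism $\varphi\colon L \to G$ is continuous if $L$ is locally compact and $\ker\varphi$ is a Borel set, or if $L$ is Polish and $\ker\varphi$ is analytic. In particular, every automorphism of $G$ is continuous.
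\item The topology of $G$ is the coarsest locally compact group topology on $G$, and the only one that is $\sigma$-compact. If $G$ is second-countable, it is also the only Polish group topology on $G$.
\item The locally compact group topologies on $G$ correspond bijectively to the fixed points of $G$ in $\lnorm(G)$.
\item If $\K(G)=1$, then the topology of $G$ is the coarsest Baire group topology on $G$.
\end{enumerate}
\end{thmintro}

Theorem~V of \cite{CRW1} is the case in which $G$ is second-countable and $\VA$-semisimple and $\K(G)=1$. Theorem~\ref{intro:rigid} allows $\K(G)$ to be all of $G$.

\subsection{Automatic continuity}

For locally compact domains, the part of the argument that uses the scale needs neither surjectivity nor any condition on the kernel.

\begin{thmintro}[See \S\ref{sec:scaleproof}]\label{intro:auto}
Let $L$ be a locally compact group, let $G$ be a $\sigma$-compact \tdlc group and let $\varphi\colon L \to G$ be a homomorphism with dense image. Then $G$ has a uniscalar closed normal subgroup $S$ such that the induced homomorphism $L \to G/S$ is continuous. The same holds if $L$ is Polish and $\varphi$ is surjective with analytic kernel.
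\end{thmintro}

\begin{corintro}[See \S\ref{sec:rigid}]\label{intro:simple}
Let $G$ be a second-countable, topologically simple \tdlc group that is not uniscalar. Then $G$ has a unique Polish group topology and a unique $\sigma$-compact locally compact group topology. Moreover, every homomorphism with dense image from a locally compact group to $G$ is continuous.
\end{corintro}

Whether $\mathscr S$ contains a uniscalar group is a problem of Willis \cite[Problem~4.1]{Wil07}, and to our knowledge no example has been found. We do not prove rigidity for the whole of $\mathscr S$, but Corollary~\ref{intro:simple} shows that any exception would also solve that problem.

Irreducible complete Kac--Moody groups of non-spherical type over finite fields, acting faithfully on their buildings, have no non-trivial uniscalar normal subgroups. The same is true of $\PSL_n(k)$ for a non-archimedean local field $k$ (Proposition~\ref{prop:tits}). For these groups, our results extend those of McCallum to Polish topologies, and from isomorphisms to arbitrary homomorphisms with dense image.

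\subsection{A canonical quotient}

Theorem~\ref{intro:auto} also yields a rigidity statement for groups subject to no structural hypothesis.

\begin{thmintro}[See \S\ref{sec:radical}]\label{intro:radical}
Every \tdlc group $G$ has a smallest closed normal subgroup $\Ru(G)$ such that $G/\Ru(G)$ has no non-trivial uniscalar closed normal subgroup. If $G$ and $H$ are $\sigma$-compact \tdlc groups, then every abstract isomorphism $H \to G$ maps $\Ru(H)$ onto $\Ru(G)$ and induces an isomorphism of topological groups $H/\Ru(H) \to G/\Ru(G)$.
\end{thmintro}

Two examples mark the limits of Theorem~\ref{intro:rigid}. Its hypothesis cannot be replaced by $\VA$-semisimplicity, since the free pro-$p$ group of countably infinite rank has a discontinuous automorphism (Proposition~\ref{prop:free}). The extra hypothesis in part~(iv) cannot be dropped, even for $\PSL_2(\bQ_p)$ (Proposition~\ref{prop:baire}).

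\subsection{Methods}

The proofs in \cite{CRW1} and \cite{BHK} work by describing small identity neighbourhoods algebraically. We use instead a single algebraically defined identity neighbourhood $\D(G)$. It may be far from compact, but it is disjoint from the open set on which the scale exceeds $1$, and a category argument shows that this suffices.

Playing divisibility against an integer-valued invariant is an old idea. It occurs in F.~K.~Schmidt's work on complete valued fields \cite{Sch}, and in the study of homomorphisms to discrete groups and of actions on trees and CAT(0) spaces \cite{Dud,Alp,KV,MV}. Here the scale serves as the invariant. The group that we use to measure discontinuity is the `characteristic group' of \cite{RS}. The use of centralisers in Section~\ref{sec:cent} adapts \cite[\S7.2]{CRW1}.

\section{The separating subgroup}

\subsection{Definition and first properties}

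\begin{defn}
Let $\varphi\colon L \to G$ be a homomorphism between topological groups. The \textbf{separating subgroup} of $\varphi$ is
\[ \Sep(\varphi) = \bigcap_W \overline{\varphi(W)}, \]
where $W$ ranges over the identity neighbourhoods of $L$.
\end{defn}

Each $W$ contains $W_1W_1\inv$ for some identity neighbourhood $W_1$, so $\Sep(\varphi)$ is a closed subgroup. It is normalised by $\varphi(L)$, and hence is normal in $G$ if $\varphi(L)$ is dense.

Note that if $G$ is $\sigma$-compact and $U$ is an open subgroup, then $\varphi\inv(U)$ has countable index in $L$. It is therefore non-meagre whenever $L$ is a Baire space.

The next lemma is a form of the closed graph theorem; see \cite[\S2]{RS} for Polish groups.

\begin{lem}\label{lem:graph}
Let $L$ be a Baire group, let $G$ be a $\sigma$-compact \tdlc group and let $\varphi\colon L \to G$ be a homomorphism with dense image. Then the induced homomorphism $L \to G/\Sep(\varphi)$ is continuous.
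\end{lem}

\begin{proof}
Put $S = \Sep(\varphi)$. By van Dantzig's theorem, it suffices to show that the subgroup $\varphi\inv(US)$ is open for each open compact subgroup $U$ of $G$. Let $O$ be the closure of $\varphi\inv(U)$. This is a closed non-meagre subgroup of $L$, so it is open.

Let $x \in O$. For each identity neighbourhood $W$ of $L$, the set $xW$ meets $\varphi\inv(U)$, so the compact set $\overline{\varphi(W)} \cap \varphi(x)\inv U$ is non-empty. These compact sets form a downward directed family. Hence $S$ meets $\varphi(x)\inv U$, that is, $\varphi(x) \in US$. Thus $O \le \varphi\inv(US)$.
\end{proof}

\subsection{Sets with the Baire property}

We shall use the following facts from \cite[8.26, 9.9, 14.4 and 21.6]{Kec}. A non-meagre set with the Baire property is comeagre in some non-empty open set. A non-meagre subgroup with the Baire property is open, by Pettis' theorem. In Polish spaces, analytic sets have the Baire property, and are stable under countable intersections and under images and preimages by continuous maps.

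\begin{prop}\label{prop:category}
Let $L$ be a Polish group, let $G$ be a $\sigma$-compact \tdlc group and let $\varphi\colon L \to G$ be a homomorphism. Let $X$ be an identity neighbourhood in $G$ such that $\varphi\inv(X)$ has the Baire property. Then $\Sep(\varphi) \subseteq \overline{X}$.
\end{prop}

\begin{proof}
Choose an open compact subgroup $U \subseteq X$. Put $A = \varphi\inv(X)$, $\Lambda = \varphi\inv(U)$ and $O = \overline{\Lambda}$. As before, $O$ is an open subgroup of $L$.

We claim that $O \smallsetminus A$ is meagre. If not, there is a non-empty open set $W \subseteq O$ such that $A \cap W$ is meagre. Since $\Lambda \subseteq A$, the set $\Lambda \cap \lambda W = \lambda(\Lambda \cap W)$ is then meagre for all $\lambda \in \Lambda$. The sets $\lambda W$ cover $O$, because $\Lambda$ is dense in $O$, and by second countability countably many of them do so. Hence $\Lambda$ is meagre. This contradiction proves the claim.

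Now let $g \in \Sep(\varphi)$ and let $V$ be an open subgroup of $U$. Since $g \in \overline{\varphi(O)}$, there is $x \in O$ with $\varphi(x) \in gV$. Then $\varphi\inv(gV) = x\varphi\inv(V)$ is a non-meagre subset of $O$, so it meets $A$ by the claim. Therefore $gV$ meets $X$. As $V$ was arbitrary, $g \in \overline{X}$.
\end{proof}

\section{Divisibility and the scale}

The purpose of this section is to prove the following.

\begin{thm}\label{thm:scale}
Let $G$ be a \tdlc group and let $\varphi\colon L \to G$ be a homomorphism. Then $\Sep(\varphi)$ is uniscalar in each of the following cases:
\begin{enumerate}[(a)]
\item $L$ is locally compact;
\item $L$ is Polish, $G$ is $\sigma$-compact, and $\varphi$ is surjective with analytic kernel.
\end{enumerate}
\end{thm}

\subsection{Properties of the scale}

We recall what is needed from \cite{Wil94,Wil01}; part (iv) is \cite[Theorem~7.7]{Mol}.

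\begin{prop}\label{prop:willis}
Let $G$ be a \tdlc group and let $x \in G$.
\begin{enumerate}[(i)]
\item The scale is a locally constant function on $G$.
\item $s(x^n) = s(x)^n$ for all $n \ge 1$.
\item $s(x) = s(x\inv) = 1$ if and only if $x$ normalises an open compact subgroup.
\item $s(x) = \lim_{n\to\infty} |V : V \cap x^{-n}Vx^n|^{1/n}$ for every open compact subgroup $V$.
\end{enumerate}
\end{prop}

Given a commensurated subgroup $V$ of a group, put $r_V(x) = |V : V \cap x\inv Vx|$. This is the number of right cosets of $V$ contained in $VxV$. If $VxV = \bigcup_i Vx_i$ and $VyV = \bigcup_j Vy_j$, then $VxyV \subseteq \bigcup_{i,j} Vx_iy_j$, so
\begin{equation}\label{eq:submult}
r_V(xy) \le r_V(x)\,r_V(y).
\end{equation}
Together with Proposition~\ref{prop:willis}(iv), this gives the well-known inequality
\begin{equation}\label{eq:commute}
s(yz) \le s(y)s(z) \quad \text{whenever } yz = zy.
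\end{equation}

\subsection{Weakly divisible elements}

\begin{defn}
Let $G$ be an abstract group. For a prime $p$, let $\D_p(G)$ be the set of elements that are $p^n$-th powers in $G$ for every $n \ge 1$. The set of \textbf{weakly divisible} elements of $G$ is
\[ \D(G) = \{ yz \mid y \in \D_2(G),\ z \in \D_3(G),\ yz = zy \}. \]
\end{defn}

\begin{lem}\label{lem:div}\
\begin{enumerate}[(i)]
\item Every homomorphism $L \to G$ maps $\D(L)$ into $\D(G)$.
\item If $K$ is a compact group, then $\D(K) = K$.
\item If $L$ is a locally compact group, then $\D(L)$ is an identity neighbourhood.
\item If $G$ is a \tdlc group, then every element of $\overline{\D(G)}$ has scale $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) is immediate from the definition.

(ii) Let $x \in K$ and let $A$ be the compact abelian group $\overline{\langle x \rangle}$. Choose integers $e_k$ with $e_k \equiv 0 \pmod{2^k}$ and $e_k \equiv 1 \pmod{3^k}$. Let $y \in A$ be a cluster point of the sequence $(x^{e_k})$. Then $z = y\inv x$ is a cluster point of $(x^{1-e_k})$. For each $m$, the $m$-th powers in $A$ form a compact, hence closed, set. For $k \ge n$, the element $x^{e_k}$ is a $2^n$-th power in $A$ and $x^{1-e_k}$ is a $3^n$-th power in $A$. Hence $y \in \D_2(A)$ and $z \in \D_3(A)$, so $x = yz \in \D(K)$.

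(iii) By Iwasawa's splitting theorem (see \cite[Theorem~4.4]{HK}), there are a connected Lie group $M$, a compact group $K$ and a continuous open homomorphism $M \times K \to L$. By (i) we may assume $L = M \times K$. Let $E$ be the image of the exponential map of $M$. This is an identity neighbourhood in $M$, and it is contained in $\D_2(M)$. Given $a \in E$ and $x \in K$, write $x = yz$ as in (ii). Then $(a,x) = (a,y)(1,z) \in \D(L)$. Thus $\D(L)$ contains $E \times K$.

(iv) Let $y \in \D_p(G)$. By Proposition~\ref{prop:willis}(ii), the positive integer $s(y)$ is the $p^n$-th power of an integer for every $n$, so $s(y)=1$. By (\ref{eq:commute}) the scale equals $1$ on $\D(G)$, and by Proposition~\ref{prop:willis}(i) it equals $1$ on the closure.
\end{proof}

\begin{lem}\label{lem:analytic}
Let $L$ be a Polish group and let $\varphi\colon L \to G$ be a surjective homomorphism whose kernel $N$ is analytic. Then $\varphi\inv(\D(G))$ is analytic.
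\end{lem}

\begin{proof}
Put $A_p = \varphi\inv(\D_p(G))$. Since $\varphi$ is surjective,
\[ A_p = \bigcap_{n \ge 1} \{ a^{p^n}k \mid a \in L,\ k \in N \}, \]
so $A_p$ is analytic. Hence so is
\[ B = \{ (y,z) \in A_2 \times A_3 \mid [y,z] \in N \}. \]
It remains to check that $\varphi\inv(\D(G))$ is the image of $B$ under multiplication. Clearly $\varphi(yz) \in \D(G)$ for $(y,z) \in B$. Conversely, suppose that $\varphi(x) = y'z'$, where $y' \in \D_2(G)$ and $z' \in \D_3(G)$ commute. If $y$ is any preimage of $y'$, then $(y,y\inv x) \in B$.
\end{proof}

\subsection{Continuity modulo a uniscalar subgroup}\label{sec:scaleproof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
By Lemma~\ref{lem:div}(iv), it is enough to show that $\Sep(\varphi) \subseteq \overline{\D(G)}$.

In case (a), the set $\D(L)$ is an identity neighbourhood in $L$ by Lemma~\ref{lem:div}(iii). Hence $\Sep(\varphi) \subseteq \overline{\varphi(\D(L))} \subseteq \overline{\D(G)}$.

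In case (b), we apply Lemma~\ref{lem:div}(iii) to $G$ instead. The set $\D(G)$ is an identity neighbourhood in $G$, and its preimage has the Baire property by Lemma~\ref{lem:analytic}. The required inclusion follows from Proposition~\ref{prop:category}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:auto}]
Take $S = \Sep(\varphi)$. This closed normal subgroup is uniscalar by Theorem~\ref{thm:scale}. Locally compact groups and Polish groups are Baire spaces, so $L \to G/S$ is continuous by Lemma~\ref{lem:graph}.
\end{proof}

\section{The centraliser kernel}\label{sec:cent}

Let $G$ be a \tdlc group. Write $\mathcal O(G)$ for the family consisting of the groups $\CC_G(q)$ with $q \in \QZ(G)$, and the groups $\N_G(\CC_G(H))$ with $H$ locally normal. It is a conjugation-invariant family of open subgroups. Its intersection is $\K(G)$, which is therefore closed and normal.

\begin{lem}\label{lem:kernel}
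If $G$ is $\VA$-semisimple, then $\K(G)$ is the kernel of the action of $G$ on $\lcent(G)$.
\end{lem}

\begin{proof}
The elements of $\lcent(G)$ are the local equivalence classes $[C]$ of the groups $C = \CC_G(H)$ with $H$ locally normal. By \cite[Theorem~3.19]{CRW1}, the centraliser of a locally normal subgroup of $G$ depends only on its local equivalence class. Since $C = \CC_G(\CC_G(C))$, the group $C$ is determined by $[C]$. Thus the stabiliser of $[C]$ is $\N_G(C)$. As $\QZ(G)=1$, the lemma follows.
\end{proof}

In particular, a faithful weakly decomposable group with trivial quasi-centre, in the terminology of \cite{CRW1}, has $\K(G)=1$ by \cite[Theorem~II]{CRW1}.

\begin{prop}\label{prop:cent}
Let $G$ be a $\sigma$-compact \tdlc group and let $\varphi\colon L \to G$ be a surjective homomorphism. Suppose that $L$ is a Baire group and $\ker\varphi$ is Borel, or that $L$ is Polish and $\ker\varphi$ is analytic. Then $\Sep(\varphi) \le \K(G)$.
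\end{prop}

\begin{proof}
Let $O \in \mathcal O(G)$. Then $O$ is the solution set of a system of equations $w(g)=1$, where each $w$ is a word in one variable with constants from $G$. Indeed, $\CC_G(q)$ is defined by $[g,q]=1$, and $\N_G(\CC_G(H))$ is defined by
\[ [gcg\inv,h] = [g\inv cg,h] = 1 \qquad (c \in \CC_G(H),\ h \in H). \]
The closed set $G \smallsetminus O$ is $\sigma$-compact and is covered by the open sets $\{g \mid w(g) \neq 1\}$. Hence $O$ is already defined by countably many of the words, say $w_1, w_2, \dots$.

Lifting the constants in $w_n$ to $L$, we obtain a continuous map $\tilde w_n\colon L \to L$ such that $\varphi \circ \tilde w_n = w_n \circ \varphi$. Then
\[ \varphi\inv(O) = \bigcap_n \tilde w_n\inv(\ker\varphi). \]
This set is Borel in the first case and analytic in the second, so it has the Baire property. It is also a non-meagre subgroup, so it is open. Therefore $\Sep(\varphi) \le \overline{O} = O$.
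\end{proof}

\section{Consequences for the group topology}

\subsection{Refinements of the topology}

The following is \cite[Theorem~IV]{CRW1} without the hypothesis of first countability.

\begin{prop}\label{prop:refine}
Let $G$ be a \tdlc group. The locally compact group topologies on $G$ that refine the given topology correspond bijectively to the fixed points of $G$ in $\lnorm(G)$.
\end{prop}

To avoid that hypothesis we use a standard combination of Baire's theorem with a result of Schlichting and Bergman--Lenstra \cite[Theorem~3]{BL}: if $K$ is a subgroup of a group $U$ and the indices $|K : K \cap g\inv Kg|$ are bounded as $g$ ranges over $U$, then $K$ is commensurate with a normal subgroup of $U$.

\begin{lem}\label{lem:comm}
Every closed commensurated subgroup $K$ of a profinite group $U$ is commensurate with a closed normal subgroup of $U$.
\end{lem}

\begin{proof}
We have $r_K(g) > n$ if and only if there are $k_0,\dots,k_n \in K$ such that $gk_ik_j\inv g\inv \notin K$ for all $i \ne j$. This is an open condition on $g$. By Baire's theorem, $r_K$ is bounded on some non-empty open set. Finitely many translates of this set cover $U$, so $r_K$ is bounded on $U$ by (\ref{eq:submult}). Hence $K$ is commensurate with a normal subgroup $M$ of $U$.

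The group $\overline{M \cap K}$ has finite index in $K$. It also has finite index in $\overline{M}$, since $M$ is a finite union of cosets of $M \cap K$. Thus $\overline{M}$ is commensurate with $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refine}]
Let $\mathcal T$ be a locally compact group topology refining the given one. It is totally disconnected, so there is a $\mathcal T$-open $\mathcal T$-compact subgroup $K$, which is unique up to commensurability. This subgroup is commensurated by $G$, and by compactness the two topologies agree on it.

Conversely, let $K$ be a compact commensurated subgroup of $G$. If $K_0$ is open in $K$ and $g \in G$, then $K \cap gK_0g\inv$ is closed and of finite index in $K$, so it is open in $K$. Hence the open subgroups of $K$ form a base of identity neighbourhoods for a locally compact group topology refining the given one. This topology depends only on the commensurability class of $K$.

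The two constructions are mutually inverse, so the refinements correspond to the $G$-invariant commensurability classes of compact subgroups. Every compact subgroup lies in an open compact subgroup \cite[Lemma~2.1]{CRW1}, so by Lemma~\ref{lem:comm} each such class has a locally normal member. These classes are therefore exactly the fixed points of $G$ in $\lnorm(G)$.
\end{proof}

\subsection{Topological rigidity}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{intro:rigid}]
(i) The closed normal subgroup $\Sep(\varphi)$ is uniscalar by Theorem~\ref{thm:scale}, and lies in $\K(G)$ by Proposition~\ref{prop:cent}. It is thus trivial, and $\varphi$ is continuous by Lemma~\ref{lem:graph}.

(ii) Let $\mathcal T$ be a locally compact or Polish group topology on $G$. By (i), the identity map $(G,\mathcal T) \to G$ is continuous. A continuous bijective homomorphism between $\sigma$-compact locally compact groups, or between Polish groups, is a homeomorphism by the open mapping theorem. This gives both uniqueness statements.

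(iii) follows from (ii) and Proposition~\ref{prop:refine}.

(iv) Let $\mathcal T$ be a Baire group topology on $G$. By Proposition~\ref{prop:cent}, the identity map $(G,\mathcal T) \to G$ has trivial separating subgroup. It is continuous by Lemma~\ref{lem:graph}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:simple}]
The only uniscalar closed normal subgroup of $G$ is the trivial one. Now apply Theorem~\ref{intro:rigid}(ii) and Theorem~\ref{intro:auto}.
\end{proof}

\subsection{The uniscalar radical}\label{sec:radical}

Let $G$ be a \tdlc group. Let $\mathcal N$ be the set of closed normal subgroups $N$ such that $G/N$ has no non-trivial uniscalar closed normal subgroup; note that $G \in \mathcal N$. The \textbf{uniscalar radical} $\Ru(G)$ is the intersection of $\mathcal N$.

\begin{proof}[Proof of Theorem~\ref{intro:radical}]
For the first assertion we must show that $R = \Ru(G)$ belongs to $\mathcal N$. Let $M/R$ be a uniscalar closed normal subgroup of $G/R$, and let $N \in \mathcal N$. By Proposition~\ref{prop:willis}(iii), each element of $M/R$ normalises an open compact subgroup of $G/R$. The map $G/R \to G/N$ is continuous and open, so each element of $MN/N$ normalises an open compact subgroup of $G/N$. By Proposition~\ref{prop:willis}(i), the closure of $MN/N$ is a uniscalar closed normal subgroup of $G/N$. Hence $M \le N$. Since $N$ was arbitrary, $M = R$.

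Now let $\varphi\colon H \to G$ be an abstract isomorphism of $\sigma$-compact \tdlc groups, and put $R' = \varphi\inv(\Ru(G))$. By Theorem~\ref{intro:auto}, the induced surjection $H \to G/\Ru(G)$ is continuous. Thus $R'$ is closed, and $H/R' \to G/\Ru(G)$ is an isomorphism of topological groups by the open mapping theorem. In particular $\Ru(H) \le R'$, that is, $\varphi(\Ru(H)) \le \Ru(G)$. The same argument applied to $\varphi\inv$ gives equality.
\end{proof}

\section{Examples}

\subsection{Groups with a Tits system}

The scale on groups acting on buildings is studied in detail in \cite{BPR}. We need only a lower bound.

\begin{prop}\label{prop:tits}
Let $G$ be a \tdlc group with a Tits system $(G,B,N,\Sigma)$, where $\Sigma$ is finite and the Weyl group is infinite and irreducible. Suppose that $B$ is open and compact and contains no non-trivial normal subgroup of $G$. Then $G$ is $\sigma$-compact and has no non-trivial uniscalar normal subgroup.
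\end{prop}

\begin{proof}
The Bruhat decomposition shows that $G$ is $\sigma$-compact. Let $M$ be a non-trivial normal subgroup. In an irreducible Tits system, a normal subgroup $M$ satisfies $M \le B$ or $MB = G$ \cite[Ch.~IV, \S2.7, Lemma~2]{Bou}. Here the second alternative must hold.

Let $c$ be a Coxeter element. As $MB=G$, we can choose $m \in M \cap BcB$. By Speyer's theorem \cite{Spe}, the word length satisfies $\ell(c^n) = n|\Sigma|$ for all $n \ge 1$. Since $BvB \cdot BwB = BvwB$ whenever $\ell(vw) = \ell(v)+\ell(w)$, we have $m^n \in Bc^nB$. The building of a Tits system is thick, so $BwB$ contains at least $2^{\ell(w)}$ right cosets of $B$. Therefore $r_B(m^n) \ge 2^{n|\Sigma|}$, and $s(m) \ge 2^{|\Sigma|}$ by Proposition~\ref{prop:willis}(iv).
\end{proof}

This covers $\PSL_n(k)$ for $n \ge 2$, with $B$ an Iwahori subgroup, and the Kac--Moody groups mentioned in the introduction. For $G = \PSL_n(\bQ_p)$ the structure lattice is trivial \cite[Example~2.2]{CRW1}, so $G$ satisfies the hypothesis of Theorem~\ref{intro:rigid} with $\K(G) = G$.

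\subsection{On the hypotheses}

Ultralimits are a familiar source of discontinuous homomorphisms (see \cite[\S1.3]{BHK}). The next construction uses one to produce an automorphism. It was suggested by Read's discontinuous derivations of power series algebras in infinitely many variables \cite{Rea}.

\begin{prop}\label{prop:free}
Let $F$ be the free pro-$p$ group on a sequence $x_1,x_2,\dots$ converging to $1$. Then $F$ is second-countable and $\VA$-semisimple, and has a discontinuous automorphism.
\end{prop}

\begin{proof}
The group $F$ is second-countable because it has a countable generating set converging to $1$. Its open subgroups are non-abelian free pro-$p$ groups, and such groups have no non-trivial abelian closed normal subgroup (see \cite[Ch.~8]{RZ}). Hence $F$ is $\VA$-semisimple.

Put $F_1 = F$ and $F_{n+1} = \overline{F_n^p[F_n,F]}$. Then $\bigcap_n F_n = 1$, so $F = \varprojlim F/F_n$ by compactness. Let $c = x_1^p \in F_2$. Let $\sigma_i$ be the continuous endomorphism that sends $x_i$ to $x_ic$ and fixes the other generators. It acts trivially on $F_1/F_2$. Since $[F_m,F_n] \le F_{m+n}$, it follows by induction that $\sigma_i$ acts trivially on every $F_n/F_{n+1}$.

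Fix a non-principal ultrafilter $\omega$ on the positive integers and define $\sigma(x) = \lim_{i \to \omega} \sigma_i(x)$. The limit exists by compactness, and $\sigma$ is an endomorphism of $F$. As $F_{n+1}$ is closed, we have $\sigma(x) \in xF_{n+1}$ for all $x \in F_n$. By induction, $\sigma$ induces an automorphism of each $F/F_n$. Passing to the inverse limit, we see that $\sigma$ is an automorphism of $F$.

The infinite products $y_n = x_nx_{n+1}\cdots$ converge, and $y_n \to 1$. For $i \ge n$ we have
\[ \sigma_i(y_n) = x_n \cdots x_i\, c\, y_{i+1}, \]
which tends to $y_nc$ as $i \to \infty$. Thus $\sigma(y_n) = y_nc$, and this tends to $c \neq 1$ as $n \to \infty$.
\end{proof}

\begin{prop}\label{prop:baire}
The group $\PSL_2(\bQ_p)$ has a second-countable Baire group topology that does not refine its usual topology.
\end{prop}

\begin{proof}
Let $\mathfrak c$ be the cardinality of the continuum, and list the dense $G_\delta$ subsets of $\bC^3$ as $(Y_\alpha)_{\alpha < \mathfrak c}$. Choose recursively a point of $Y_\alpha$ whose three coordinates are algebraically independent over the field generated by all earlier coordinates. This is possible: by the Kuratowski--Ulam theorem \cite[8.41]{Kec} the coordinates may be chosen one at a time from comeagre subsets of $\bC$, such subsets have cardinality $\mathfrak c$, and at each step fewer than $\mathfrak c$ values are excluded.

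The coordinates form an algebraically independent set $T$ of cardinality $\mathfrak c$, and $T^3$ is non-meagre in $\bC^3$. A bijection from a transcendence basis of $\bQ_p$ over $\bQ$ onto $T$ extends to a field embedding $\bQ_p \to \bC$. This embeds $\PSL_2(\bQ_p)$ in $\PSL_2(\bC)$. The local homeomorphism
\[ (a,b,c) \mapsto \pm\begin{pmatrix} a & b \\ c & (1+bc)/a \end{pmatrix} \qquad (a \neq 0) \]
shows that the image is non-meagre in $\PSL_2(\bC)$. It is therefore non-meagre in itself, and so is a Baire group in the subspace topology. In this topology the matrices $\left(\begin{smallmatrix} 1 & p^{-n} \\ 0 & 1 \end{smallmatrix}\right)$ converge to the identity, whereas in the usual topology they do not.
\end{proof}

\begin{rem}
The condition on the kernel in Theorem~\ref{intro:rigid}(i) cannot be omitted. If $G$ is a non-trivial profinite group with $\K(G)=1$, then a non-principal ultralimit is a discontinuous surjective homomorphism $G^{\mathbf N} \to G$, as in \cite[\S1.3]{BHK}.
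\end{rem}

\begin{rem}
Theorems~\ref{intro:rigid} and~\ref{intro:auto} both fail without $\sigma$-compactness. Let $k = \mathbf F_p(\!(t)\!)$, let $A$ be its infinite profinite group of continuous automorphisms, and let $L = \PSL_2(k) \rtimes A$. Let $G$ be the same group with $A$ made discrete. The simple normal subgroup $\PSL_2(k)$ has trivial centraliser, so it lies in every non-trivial normal subgroup of $G$. Hence none of these is uniscalar. However, the identity map $L \to G$ is not continuous.
\end{rem}

Within $\mathscr S$, Theorem~\ref{intro:rigid} leaves open only the uniscalar groups with trivial centraliser lattice, if there are any. It may be possible to treat these without deciding whether they exist.

\begin{que}
Does every group in $\mathscr S$ have a unique Polish group topology?
\end{que}

\begin{thebibliography}{99}

\bibitem{Alp} R.~Alperin, \emph{Locally compact groups acting on trees}, Pacific J. Math. \textbf{100} (1982), 23--32.

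\bibitem{BN} T.~Bar-On and N.~Nikolov, \emph{Groups of profinite type and profinite rigidity}, arXiv:2310.20626.

\bibitem{BPR} U.~Baumgartner, J.~Parkinson and J.~Ramagge, \emph{Scale and tidy subgroups for Weyl-transitive automorphism groups of buildings}, arXiv:1710.07881.

\bibitem{BL} G.~M.~Bergman and H.~W.~Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra \textbf{127} (1989), 80--97.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, 1968.

\bibitem{BHK} O.~Braun, K.~H.~Hofmann and L.~Kramer, \emph{Automatic continuity of abstract homomorphisms between locally compact and Polish groups}, Transform. Groups \textbf{25} (2020); arXiv:1611.05801.

\bibitem{CRW1} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of totally disconnected groups. Part I: General theory}, Forum Math. Sigma \textbf{5} (2017), e11; arXiv:1304.5144.

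\bibitem{CRW2} P.-E.~Caprace, C.~D.~Reid and G.~A.~Willis, \emph{Locally normal subgroups of totally disconnected groups. Part II: Compactly generated simple groups}, Forum Math. Sigma \textbf{5} (2017), e12; arXiv:1401.3142.

\bibitem{Dud} R.~M.~Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem{HK} K.~H.~Hofmann and L.~Kramer, \emph{Transitive actions of locally compact groups on locally contractible spaces}, J. Reine Angew. Math. \textbf{702} (2015), 227--243.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kra} L.~Kramer, \emph{The topology of a semisimple Lie group is essentially unique}, Adv. Math. \textbf{228} (2011), 2623--2633.

\bibitem{KV} L.~Kramer and O.~Varghese, \emph{Abstract homomorphisms from locally compact groups to discrete groups}, arXiv:1902.07962.

\bibitem{McC1} R.~McCallum, \emph{Topological rigidity in totally disconnected locally compact groups}, arXiv:1210.1405.

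\bibitem{McC2} R.~McCallum, \emph{Rigidity of the group topology for closed Weyl transitive groups of automorphisms of a regular locally finite building}, arXiv:1402.2765.

\bibitem{MV} P.~M\"oller and O.~Varghese, \emph{Abstract group actions of locally compact groups on CAT(0) spaces}, Groups Geom. Dyn. \textbf{16} (2022), 863--887.

\bibitem{Mol} R.~G.~M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. \textbf{54} (2002), 795--827.

\bibitem{Rea} C.~J.~Read, \emph{Derivations with large separating subspace}, Proc. Amer. Math. Soc. \textbf{130} (2002), 3671--3677.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{RS} C.~Rosendal and L.~C.~Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\bibitem{Sch} F.~K.~Schmidt, \emph{Mehrfach perfekte K\"orper}, Math. Ann. \textbf{108} (1933), 1--25.

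\bibitem{Spe} D.~E.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1295--1302.

\bibitem{Wil94} G.~A.~Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

\bibitem{Wil01} G.~A.~Willis, \emph{Further properties of the scale function on a totally disconnected group}, J. Algebra \textbf{237} (2001), 142--164.

\bibitem{Wil07} G.~A.~Willis, \emph{Compact open subgroups in simple totally disconnected groups}, J. Algebra \textbf{312} (2007), 405--417.

\end{thebibliography}

\end{document}
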